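\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\oo}{\mathcal O}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\spec}{\mathrm{Spec}\,}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The failure of the Neukirch--Uchida theorem over function fields for extensions of squarefree degree and for Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
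\noindent\textsc{Abstract -} {\small An infinite finitely generated field is determined, up to inseparability, by its absolute Galois group. We show that this does not extend to infinite algebraic extensions whose degree has finite $\ell$-part, even when this holds for all primes $\ell$. Let $K$ be a finitely generated field of positive transcendence degree, or more generally a function field over a countable field. We construct $2^{\aleph_0}$ separable algebraic extensions of $K$ of \emph{squarefree} degree which all have the same absolute Galois group and whose perfect closures are pairwise nonisomorphic over the ground field. We also prove that an $\ell$-Sylow subgroup of the absolute Galois group of $K$, with $\ell$ different from the characteristic, has $2^{\aleph_0}$ outer automorphisms which do not come from field automorphisms. The case of number fields remains open.}

\section{Introduction}
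Let $F$ be a field, with algebraic closure $\bar F$ and perfect closure $F^\perf$, and let $G_F=\aut(\bar F/F)$ be its absolute Galois group. An isomorphism $\sigma:\bar F\to\bar F'$ which carries $F^\perf$ onto $F'^{\,\perf}$ induces an isomorphism
\[c_\sigma:G_F\to G_{F'},\qquad \gamma\mapsto\sigma\gamma\sigma^{-1}.\]
We call the isomorphisms of this form \emph{geometric}. By the theorems of Neukirch \cite{Neukirch}, Uchida \cite{Uchida1}, \cite{Uchida2} and Pop \cite{Pop1}, \cite{Pop2}, every isomorphism $G_F\to G_{F'}$ is geometric when $F$ and $F'$ are infinite finitely generated fields.

Nothing of this kind holds for arbitrary algebraic extensions of such fields, many of which have free absolute Galois group. The situation looks different if the degree of the extension, as a supernatural number, is not divisible by $\ell^\infty$ for some prime $\ell$. Then the $\ell$-primary Galois cohomology of every large finite subextension injects into that of the whole field, so the Kummer classes and Brauer classes used in the classical proofs are still present. One is led to the following question.

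\begin{question}\label{question}
Let $K$ be an infinite finitely generated field, let $\ell$ be a prime different from its characteristic and let $F$, $F'$ be algebraic extensions of $K$ whose degrees are not divisible by $\ell^\infty$.
\begin{enumerate}
\item[(a)] Does $G_F\cong G_{F'}$ imply $F^\perf\cong F'^{\,\perf}$?
\item[(b)] If $G_F$ and $G_{F'}$ are $\ell$-Sylow subgroups of $G_K$, is every isomorphism between them geometric?
\end{enumerate}
\end{question}

This formulation brings together two problems from the literature. Minamide, Sawada and Tsujimura \cite{MST} ask whether anabelian phenomena occur for fields with a sufficiently well-behaved class field theory, and they prove a theorem of Neukirch--Uchida type for a class of infinite extensions of $\Q$, the $\ell$-quasi-number fields. Pop asked whether a number field is determined by the Sylow subgroups of its absolute Galois group, whose structure is studied for global fields in \cite{BJN}. Lubotzky and Neftin \cite{LN} showed that it is not. Their Sylow subgroups are conjugate in $G_\Q$, however, so the isomorphisms between them are geometric and (b) is left untouched.

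Much more is known when one passes to quotients of $G_K$ instead of subgroups. Positive results include \cite{ST} and \cite{KS} for number fields, and \cite{BT}, \cite{Pop3} and \cite{OAI} for function fields over algebraically closed fields. A negative result is proved in \cite{KP}.

In this paper we answer both parts of Question \ref{question} in the negative for every $K$ which is not a number field. Section \ref{corr} contains the basic construction. Given a Galois covering of curves, we find a correspondence of the base curve, different from the diagonal, along whose two projections the covering has the same pullback. The degrees of the projections are distinct and have only large prime factors (Proposition \ref{two}). The correspondence is obtained by moving the diagonal in a linear system. This is a two-sided version of the way Colliot-Th\'el\`ene \cite{CT} moves a rational point, in order to show that a field with pro-$\ell$ absolute Galois group is ample.

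In Section \ref{sqfree} we iterate the construction, choosing one of the two projections at each step. All the resulting fields have the same absolute Galois group, while their degrees remember the choices. This gives $2^{\aleph_0}$ counterexamples to (a), all of squarefree degree (Theorem \ref{mainA}). If $K$ is a global function field, each of them carries a class formation (Remark \ref{cft}).

In Section \ref{sylow} the same correspondences give geometric automorphisms of a Sylow subgroup which are arbitrarily close to the identity. A Baire category argument then shows that the geometric automorphisms have index $2^{\aleph_0}$ among all automorphisms (Theorem \ref{mainB}).

Both theorems also hold for function fields over $\bar\Q$ and $\bar\F_p$. On the other hand, all embeddings of one number field in another have the same degree and there are only finitely many of them. Our method therefore says nothing about Question \ref{question} when $K$ is a number field.

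\section{Correspondences which preserve a Galois covering}\label{corr}
Homomorphisms of profinite groups are always continuous. In this section $\kappa$ is a perfect field. By a \emph{curve field} over $\kappa$ we mean a finitely generated extension of $\kappa$ of transcendence degree one in which $\kappa$ is algebraically closed.

We will use Bertini's theorem in the following form.

\begin{theorem}[Bertini]\label{bertini}
Let $V\subseteq\PP^n_\kappa$ be a smooth, geometrically irreducible, locally closed surface. For every sufficiently large integer $e$ there is a hypersurface of degree $e$ over $\kappa$ whose intersection with $V$ is a smooth, geometrically irreducible curve. If $\kappa$ is infinite, the hypersurface can be chosen to meet a given locally closed curve $C\subseteq V$.
\end{theorem}

\begin{proof}
Let $\kappa$ be finite. As $e$ tends to infinity, the proportion of hypersurfaces with smooth intersection has a positive limit, by \cite[Theorem 1.1]{Poonen}, and the proportion with geometrically irreducible intersection tends to $1$, by \cite[Theorem 1.1]{CP}.

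Let $\kappa$ be infinite. By \cite[Th\'eor\`eme 6.3]{Jouanolou}, applied to the Veronese embedding, both properties hold on a dense open subset of the space of hypersurfaces. A general hypersurface also avoids the finite set $\bar C\setminus C$, where $\bar C$ is the closure of $C$ in $\PP^n_\kappa$. Since it meets $\bar C$, it meets $C$.
\end{proof}

Fix a curve field $L$ over $\kappa$ and a finite Galois extension $N/L$ with group $G$. Let $\lambda$ be the algebraic closure of $\kappa$ in $N$. Let $X$ and $Y$ be the smooth projective curves with function fields $L$ and $N$; thus $X=Y/G$, and $Y$ is geometrically integral over $\lambda$. The action of $G$ on $Y$ is semilinear over $\lambda$, so $G$ acts diagonally on $Y\times_\lambda Y$. We set
\[S=(Y\times_\lambda Y)/G\]
and we call $p_1,p_2:S\to X$ the maps induced by the two projections. The diagonal $Y\to Y\times_\lambda Y$ is $G$-equivariant, so it induces a common section of $p_1$ and $p_2$. Its image is a prime divisor $\Delta$ of $S$.

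\begin{lemma}\label{surface}
\begin{enumerate}
\item $S$ is a normal, projective, geometrically integral surface over $\kappa$. Its smooth locus $S^\circ$ has finite complement, and $(p_1,p_2):S\to X\times_\kappa X$ is finite.
\item Let $\nu\in\{1,2\}$ and let $s\in S$ be a point which $p_\nu$ maps to the generic point of $X$. Then the $\nu$-th projection identifies the fibre of $Y\times_\lambda Y\to S$ over $s$, $G$-equivariantly, with $\spec(N\otimes_{L,p_\nu}\kappa(s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $Y\times_\lambda Y$ is smooth, projective and geometrically integral over $\lambda$. Hence $S$ is normal, projective and integral, and its field of constants is $\lambda^G=\kappa$. As $\kappa$ is perfect, $S$ is geometrically integral and smooth outside a finite set. The map $(p_1,p_2)$ is finite because $Y\times_\lambda Y\to X\times_\kappa X$ is.

Let $\tilde S_\eta$ be the generic fibre of the $\nu$-th projection $Y\times_\lambda Y\to Y$. It is a projective $N$-scheme with a semilinear action of $G$, and its quotient is the generic fibre $S_\eta$ of $p_\nu$. By Galois descent $\tilde S_\eta=S_\eta\otimes_LN$, which gives the second assertion.
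\end{proof}

For a Weil divisor $A$ on $S$, let $\deg_\nu A$ be the degree over $L$ of its restriction to the generic fibre of $p_\nu$. It depends only on the linear equivalence class of $A$, and $\deg_1\Delta=\deg_2\Delta=1$.

Choose a very ample divisor $D$ on $X$. By Lemma \ref{surface}, the divisor $H=p_1^*D+p_2^*D$ is ample, so the integers $h_\nu=\deg_\nu H$ are positive. For $a,b\in\N$ we set
\[A_{a,b}=\Delta+a\,p_1^*D+b\,p_2^*D.\]
Since $\deg_\nu p_\nu^*D=0$, we have
\begin{equation}\label{degrees}
\deg_1A_{a,b}=1+bh_1,\qquad \deg_2A_{a,b}=1+ah_2.
\end{equation}

\begin{lemma}\label{immersion}
There is an integer $a_0$ such that, for all $a,b\geq a_0$, the restriction of $A_{a,b}$ to $S^\circ$ is the hyperplane class of an immersion of $S^\circ$ in a projective space over $\kappa$.
\end{lemma}

\begin{proof}
The sheaf $\oo_S(\Delta)$ is coherent on $S$ and invertible on $S^\circ$. Choose positive integers $m_0$ and $m_1$ such that $\oo_S(\Delta+m_0H)$ is globally generated and $m_1H$ is very ample, and put $a_0=m_0+m_1$. For $a,b\geq a_0$ the sheaf $\oo_S(A_{a,b}-m_1H)$ is globally generated, so it defines a morphism from $S^\circ$ to a projective space. We take the product of this morphism with the embedding given by $m_1H$, followed by the Segre embedding.
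\end{proof}

We can now prove the result on which the rest of the paper rests.

\begin{proposition}\label{two}
Let $L$, $N$, $G$ and $\lambda$ be as above and let $B$ be a positive integer. There exist a curve field $L'$ over $\kappa$, a Galois extension $N'/L'$ with group $G$ and two $G$-equivariant $\kappa$-embeddings $i_1,i_2:N\to N'$ with the following properties.
\begin{enumerate}
\item The embeddings $i_1$ and $i_2$ agree on $\lambda$, and $N'=N\otimes_{L,i_\nu}L'$ for $\nu=1,2$.
\item The extension $L'/i_\nu(L)$ is separable of degree $er_\nu$, where $e$, $r_1$, $r_2$ are three distinct primes larger than $B$.
\end{enumerate}
If $\kappa$ is infinite, $x$ is a place of $L/\kappa$ and $T$ is a finite set of places of $L/\kappa$, we can also require the following.
\begin{enumerate}
\item[3.] There is a place $z$ of $L'/\kappa$ which restricts to $x$ along $i_2$ and to a place outside $T$ along $i_1$.
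\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $B$ is larger than $\#G$ and than the characteristic of $\kappa$. By Dirichlet's theorem we can choose $a,b\geq a_0$ such that $r_1=1+bh_1$ and $r_2=1+ah_2$ are distinct primes larger than $B$. We embed $S^\circ$ as in Lemma \ref{immersion} and we apply Theorem \ref{bertini} with a large prime $e>r_1r_2$. Let $Z$ be the closure in $S$ of the curve so obtained, and let $L'$ be its function field. It is a curve field over $\kappa$.

Since $S\setminus S^\circ$ is finite, the prime divisor $Z$ is linearly equivalent to $eA_{a,b}$. By (\ref{degrees}) we get $\deg_\nu Z=er_\nu$. Hence $p_\nu:Z\to X$ is dominant of degree $er_\nu$. It is separable, because this degree is not divisible by the characteristic.

Let $\spec N'$ be the fibre of $Y\times_\lambda Y\to S$ over the generic point of $Z$. The two projections give $G$-equivariant maps $i_1,i_2:N\to N'$, which agree on $\lambda$. By Lemma \ref{surface} we have $N'=N\otimes_{L,i_\nu}L'$ for $\nu=1,2$. As $er_1$ is prime to $\#G$, this algebra is a field, Galois over $L'$ with group $G$. This proves the first two properties.

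For the third one, we view $x$ and the elements of $T$ as closed points of $X$. The set $p_2^{-1}(x)\cap p_1^{-1}(T)$ is finite, so
\[C=(p_2^{-1}(x)\cap S^\circ)\setminus p_1^{-1}(T)\]
is a nonempty locally closed curve. By Theorem \ref{bertini} we may assume that $Z$ meets $C$. The curve $Z$ is smooth at a point of $Z\cap C$, and we take for $z$ the corresponding place.
\end{proof}

\section{Extensions of squarefree degree}\label{sqfree}
In the next two lemmas $\kappa$ is a \emph{countable} perfect field, $L_0$ is a curve field over $\kappa$ and $m$ is a positive integer.

\begin{lemma}\label{tower}
For $j\geq0$ there exist curve fields $L_j$ over $\kappa$, finite Galois extensions $N_j/L_j$ with groups $G_j$, surjections $\pi_j:G_{j+1}\to G_j$ and $\kappa$-embeddings $i_{j,1},i_{j,2}:N_j\to N_{j+1}$ with the following properties.
\begin{enumerate}
\item We have $g\circ i_{j,\nu}=i_{j,\nu}\circ\pi_j(g)$ for all $g\in G_{j+1}$. The maps $i_{j,1}$ and $i_{j,2}$ agree on the algebraic closure of $\kappa$ in $N_j$.
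\item The extension $L_{j+1}/i_{j,\nu}(L_j)$ is separable of degree $e_jr_{j,\nu}$, where the numbers $e_j$, $r_{j,1}$, $r_{j,2}$ $(j\geq 0)$ are pairwise distinct primes larger than $m$.
\item For every $a\geq0$ and every monic separable polynomial $f$ over $N_a$ there is $j\geq a$ such that the image of $f$ under each composite
\[i_{j,\nu_j}\circ\dots\circ i_{a,\nu_a}:N_a\to N_{j+1}\]
splits into linear factors.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction, starting from $N_0=L_0$. Each $N_a$ is countable. As soon as it has been constructed, we enumerate the monic separable polynomials over it as $f_{a,0},f_{a,1},\dots$.

Suppose that $N_j/L_j$ has been constructed. We apply Proposition \ref{two} to this extension, with $B$ larger than $m$ and than all the primes used so far. We obtain a curve field $L_{j+1}$, a Galois extension $N_j'/L_{j+1}$ with group $G_j$ and two embeddings $i_{j,1},i_{j,2}:N_j\to N_j'$.

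Consider the images of the polynomials $f_{a,b}$, with $a,b\leq j$, under all the composites $N_a\to N_j'$. These are finitely many separable polynomials. We choose for $N_{j+1}$ a finite Galois extension of $L_{j+1}$ which contains $N_j'$ and splits all of them, and for $\pi_j$ the restriction to $N_j'$. The three properties follow.
\end{proof}

For a sequence $\epsilon=(\epsilon_j)\in\{1,2\}^\N$ we define
\[F_\epsilon=\varinjlim\,(L_j,i_{j,\epsilon_j}),\qquad \Omega_\epsilon=\varinjlim\,(N_j,i_{j,\epsilon_j}).\]
Then $F_\epsilon$ is a separable algebraic extension of $L_0$ and
\begin{equation}\label{supernatural}
[F_\epsilon:L_0]=\prod_{j\geq0}e_j\,r_{j,\epsilon_j}.
\end{equation}
We also define the profinite group $\Gamma=\varprojlim\,(G_j,\pi_j)$, which does not depend on $\epsilon$.

\begin{lemma}\label{samegroup}
For every $\epsilon$, the field $\Omega_\epsilon$ is a separable closure of $F_\epsilon$ and $\gal(\Omega_\epsilon/F_\epsilon)=\Gamma$. The resulting map $\Gamma\to G_\kappa$ does not depend on $\epsilon$.
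\end{lemma}

\begin{proof}
By the first property in Lemma \ref{tower}, the actions of $\Gamma$ on the $N_j$ combine to an action on $\Omega_\epsilon$. This action is faithful and has open stabilizers. Since $\Gamma$ maps onto each $G_j$, its fixed field is $F_\epsilon$. By the profinite form of Artin's theorem, $\Omega_\epsilon/F_\epsilon$ is Galois with group $\Gamma$.

A monic separable polynomial over $\Omega_\epsilon$ comes from some $N_a$, so it splits in $\Omega_\epsilon$ by the third property. Hence $\Omega_\epsilon$ is separably closed. Finally, the algebraic closures of $\kappa$ in the $N_j$ form a direct system of $\Gamma$-fields which is independent of $\epsilon$, and its limit is the algebraic closure of $\kappa$ in $\Omega_\epsilon$.
\end{proof}

\begin{theorem}\label{mainA}
Let $k$ be a countable field, let $K$ be a finitely generated extension of $k$ of positive transcendence degree and let $m$ be a positive integer. There is a family $(E_\alpha)$ of $2^{\aleph_0}$ separable algebraic extensions of $K$ with the following properties.
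\begin{enumerate}
\item The degree $[E_\alpha:K]$ is squarefree and prime to $m$.
\item The groups $G_{E_\alpha}$ are all isomorphic, compatibly with their maps to $G_k$.
\item For $\alpha\neq\beta$ there is no embedding $\theta$ of $E_\alpha$ in a finite extension of $E_\beta^\perf$ such that $\theta(k)=k$.
\end{enumerate}
In particular, if $k$ is a prime field or the algebraic closure of a prime field, the fields $E_\alpha^\perf$ are pairwise nonisomorphic.
\end{theorem}

\begin{proof}
Let $t,x_2,\dots,x_n$ be a transcendence basis of $K/k$, let $\kappa$ be the algebraic closure of $k(x_2,\dots,x_n)$ in $K^\perf$ and put $L_0=K\kappa$. Then $\kappa$ is countable and perfect, $L_0$ is a curve field over $\kappa$, and $L_0/K$ is purely inseparable.

We construct the fields $F_\epsilon$ as above and we let $E_\epsilon$ be the separable closure of $K$ in $F_\epsilon$. The extension $F_\epsilon/E_\epsilon$ is purely inseparable and $[E_\epsilon:K]=[F_\epsilon:L_0]$. So the first two properties follow from (\ref{supernatural}) and Lemma \ref{samegroup}.

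Suppose that $\theta$ embeds $E_\epsilon$ in a finite extension $E$ of $E_\eta^\perf$ and that $\theta(k)=k$. The subfields $K$ and $\theta(K)$ of $E$ are finitely generated over $k$ and have the same transcendence degree as $E$. Hence their compositum is finite over each of them. It follows that the separable degree of $E/\theta(K)$ differs from $[E_\eta:K]$ at only finitely many primes.

This separable degree is a multiple of $[E_\epsilon:K]$. If $\epsilon_j\neq\eta_j$, the prime $r_{j,\epsilon_j}$ divides $[E_\epsilon:K]$ and does not divide $[E_\eta:K]$. Therefore $\epsilon_j=\eta_j$ for all but finitely many $j$. The classes of this equivalence relation on $\{1,2\}^\N$ are countable, and we obtain the required family by choosing one sequence in each class.

If $k$ is a prime field or its algebraic closure, the condition $\theta(k)=k$ is automatic. This gives the last assertion.
\end{proof}

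Taking for $k$ the prime field, we see that Question \ref{question}(a) has a negative answer whenever $K$ is not a number field. The same fields serve for all primes $\ell$.

\begin{remark}\label{cft}
Let $K$ be a global function field, so that $K=L_0$ and $E_\epsilon=F_\epsilon$. Let $\mathcal C$ be the direct limit of the id\`ele class groups of the finite separable extensions of $K$. We claim that $(G_{F_\epsilon},\mathcal C)$ is a class formation.

Indeed, a finite separable extension $E/F_\epsilon$ is the union of an increasing sequence of fields $E_j\supseteq L_j$, defined for large $j$, with $[E_j:L_j]=[E:F_\epsilon]$. By global class field theory $H^1(G_E,\mathcal C)=0$, and $H^2(G_E,\mathcal C)$ is the direct limit of copies of $\Q/\Z$ under multiplication by the numbers $e_jr_{j,\epsilon_j}$. Each prime divides at most one of these numbers, so the limit is isomorphic to $\Q/\Z$. The direct system is the same for all $E$, and restriction to a finite extension acts on it as multiplication by the degree.

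Thus a global class field theory is not enough to make a field determined by its absolute Galois group.
\end{remark}

\section{Sylow subgroups}\label{sylow}
In this section $k$ and $K$ are as in Theorem \ref{mainA} and $\ell$ is a prime different from the characteristic. Let $P$ be an $\ell$-Sylow subgroup of $G_K$ and let $M$ be its fixed field in $\bar K$. The field $M$ is perfect and countable. For every field $L$ between $K$ and $M$, the group $P$ is an $\ell$-Sylow subgroup of $G_L$, and the finite subextensions of $M/L$ have degree prime to $\ell$.

Let $\chi:\aut(\bar K)\to\Z_\ell^\times$ be the cyclotomic character. We consider the Kummer map
\[\delta:M^\times\to\hat M:=\varprojlim_n H^1(P,\mu_{\ell^n})=\varprojlim_n M^\times/M^{\times\ell^n},\]
and we give $\hat M$ the inverse limit topology. For a finite set $R\subseteq M^\times$, let $\Lambda_R$ be the $\Z_\ell$-submodule of $\hat M$ generated by $\delta(R)$. It is compact, hence closed. Let $\Lambda$ be the union of all the $\Lambda_R$.

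An automorphism $\varphi$ of $P$ which preserves $\chi|_P$ acts $\Z_\ell$-linearly on $\hat M$, by the rule $(\varphi_*c)(\gamma)=c(\varphi^{-1}(\gamma))$ on cocycles. This applies to the geometric automorphisms. It also applies to the group $\aut_k(P)$ of those $\varphi$ such that $\varphi(\gamma)$ and $\gamma$ agree on $\bar k$ for all $\gamma\in P$.

\begin{lemma}\label{kummer}
Let $\sigma\in\aut(\bar K)$ normalize $P$. Then, for all $f\in M^\times$,
\[(c_\sigma)_*\delta(f)=\chi(\sigma)^{-1}\delta(\sigma f).\]
In particular every geometric automorphism of $P$ preserves $\Lambda$.
\end{lemma}

\begin{proof}
If $y^{\ell^n}=f$ and $\gamma\in P$, then
\[\frac{\sigma^{-1}\gamma\sigma(y)}{y}=\sigma^{-1}\left(\frac{\gamma(\sigma y)}{\sigma y}\right),\]
and $\sigma y$ is an $\ell^n$-th root of $\sigma f$.
\end{proof}

For an open normal subgroup $U$ of $P$, let $A_U$ be the group of automorphisms $\varphi$ of $P$ such that $\varphi(\gamma)\in\gamma U$ for all $\gamma\in P$.

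\begin{lemma}\label{small}
Let $U$ be an open normal subgroup of $P$, let $t\in M$ be transcendental over $k$ and let $R\subseteq M^\times$ be finite. Then there is $\sigma\in\aut(\bar K/\bar k)$ normalizing $P$ such that
\[c_\sigma\in A_U\qquad\text{and}\qquad\delta(\sigma t)\notin\Lambda_R.\]
\end{lemma}

\begin{proof}
We complete $t$ to a transcendence basis $t,x_2,\dots,x_n$ of $M/k$ and we let $\kappa$ be the algebraic closure of $k(x_2,\dots,x_n)$ in $M$. The field $\kappa$ is perfect and $G_\kappa$ is a quotient of $P$. In particular $G_\kappa$ is a pro-$\ell$ group, so $\kappa$ is infinite.

The finite Galois extension $\bar K^U/M$ descends to a finitely generated subfield of $M$. Hence there are a curve field $L\subseteq M$ over $\kappa$, containing $K$, $t$ and $R$, and a Galois extension $N/L$ inside $\bar K$, such that restriction identifies $P/U$ with $G=\gal(N/L)$. We apply Proposition \ref{two} with $B=\ell$, taking for $x$ a zero of $t$ and for $T$ the set of zeros and poles of the elements of $R$. We obtain $L'$, $N'$, $i_1$, $i_2$ and $z$.

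The pro-$\ell$ group $P$ acts on the set of embeddings $L'\to\bar K$ whose composite with $i_1|_L$ is the inclusion. This set has $er_1$ elements, a number prime to $\ell$, so there is a fixed point. We may therefore assume that $L\subseteq L'\subseteq M$, that $N'=NL'$ and that $i_1$ is the inclusion. An element $\gamma\in P$ then acts on $N'$ through its image in $G$. Since $i_2$ is $G$-equivariant, we get
\begin{equation}\label{commute}
\gamma(i_2(y))=i_2(\gamma(y))\qquad\text{for all }\gamma\in P,\ y\in N.
\end{equation}
Put $L_2=i_2(L)$ and $N_2=i_2(N)$. The group $P$ is an $\ell$-Sylow subgroup of $G_{L'}$. As $[L':L_2]=er_2$ is prime to $\ell$, it is also an $\ell$-Sylow subgroup of $G_{L_2}$.

We now extend $i_2$ to $\bar K$. It is the identity on $\lambda=N\cap\bar\kappa$, and $N\bar\kappa=N\otimes_\lambda\bar\kappa$. So it extends to a $\bar\kappa$-isomorphism $N\bar\kappa\to N_2\bar\kappa$, and then to an automorphism $\sigma_0$ of $\bar K$, which is an algebraic closure of both fields. The group $Q=\sigma_0P\sigma_0^{-1}$ is another $\ell$-Sylow subgroup of $G_{L_2}$, so it is conjugate to $P$ in $G_{L_2}$.

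The extension $N_2\bar\kappa/L_2$ is Galois, and its group embeds in the pro-$\ell$ group $G\times G_\kappa$. Hence $G_{L_2}=P\cdot G_{N_2\bar\kappa}$, and we can find $v\in G_{N_2\bar\kappa}$ with $vQv^{-1}=P$. The automorphism $\sigma=v\sigma_0$ normalizes $P$, is the identity on $\bar\kappa\supseteq\bar k$ and coincides with $i_2$ on $N$. By (\ref{commute}), the elements $\sigma^{-1}\gamma\sigma$ and $\gamma$ of $P$ agree on $N$. Thus $c_\sigma^{-1}\in A_U$, and so $c_\sigma\in A_U$.

Suppose finally that $\delta(\sigma t)\in\Lambda_R$. Then, for every $s\geq 1$, the element $\sigma t=i_2(t)$ of $L'$ is congruent modulo $M^{\times\ell^s}$ to a product of powers of elements of $R$. The finite subextensions of $M/L'$ have degree prime to $\ell$, so by taking norms we see that the same congruence holds modulo $L'^{\times\ell^s}$. The elements of $R$ are units at $z$, hence $\mathrm{ord}_z(i_2(t))$ is divisible by $\ell^s$ for all $s$. This is impossible, because $i_2(t)$ has a zero at $z$.
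\end{proof}

\begin{theorem}\label{mainB}
There is a subset $\Phi\subseteq\aut_k(P)$ of cardinality $2^{\aleph_0}$ such that
\[(\varphi^{-1}\psi)_*\,\delta(t)\notin\Lambda\]
for all distinct $\varphi,\psi\in\Phi$ and all $t\in M$ transcendental over $k$. In particular the geometric automorphisms form a subgroup of index $2^{\aleph_0}$ in $\aut(P)$.
\end{theorem}

\begin{proof}
Since $K$ is countable, $P$ is a compact metrizable space. With the topology of uniform convergence, $\aut(P)$ is a closed subgroup of the group of homeomorphisms of $P$. It is therefore a Polish group, and the subgroups $A_U$ form a basis of neighbourhoods of the identity.

Let $\G_0$ be the group of the $c_\sigma$, where $\sigma\in\aut(\bar K/\bar k)$ normalizes $P$, and let $\G$ be its closure. Then $\G$ is a Polish group contained in $\aut_k(P)$. For $t\in M$ transcendental over $k$ and $R\subseteq M^\times$ finite, we set
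\[\mathcal Z(t,R)=\{\varphi\in\G:\ \varphi_*\delta(t)\in\Lambda_R\}.\]
A cocycle with values in $\mu_{\ell^n}$ is constant on the cosets of some $U$. Hence the map $\varphi\mapsto\varphi_*\delta(t)$ is continuous and $\mathcal Z(t,R)$ is closed.

We claim that $\mathcal Z(t,R)$ has empty interior. Otherwise it contains a coset $c_\tau(A_U\cap\G)$ with $\tau\in\aut(\bar K/\bar k)$ normalizing $P$. Let $\sigma$ be given by Lemma \ref{small}, applied to $U$, $t$ and $\tau^{-1}R$. Then $c_\tau c_\sigma$ lies in this coset, whereas Lemma \ref{kummer} gives
\[(c_\tau c_\sigma)_*\delta(t)=(c_\tau)_*\delta(\sigma t)\notin(c_\tau)_*\Lambda_{\tau^{-1}R}=\Lambda_R.\]
This proves the claim.

There are only countably many pairs $(t,R)$. By Baire's theorem, the complement $\mathcal E$ of the union of the $\mathcal Z(t,R)$ is comeagre and dense in $\G$. It does not contain the identity, so $\G$ has no isolated points. The map $(\varphi,\psi)\mapsto\varphi^{-1}\psi$ is continuous and open, so the inverse image of $\mathcal E$ is comeagre in $\G\times\G$. By the theorem of Mycielski and Kuratowski \cite[Theorem 19.1]{Kechris}, a comeagre relation on a nonempty Polish space without isolated points holds for all pairs of distinct elements of some Cantor set. We take this Cantor set as $\Phi$.

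By Lemma \ref{kummer}, distinct elements of $\Phi$ lie in distinct cosets of the group of geometric automorphisms. As $\aut(P)$ has at most $2^{\aleph_0}$ elements, the last assertion follows.
\end{proof}

Inner automorphisms are geometric, so $P$ has $2^{\aleph_0}$ nongeometric outer automorphisms. In particular Question \ref{question}(b) has a negative answer whenever $K$ is not a number field.

\begin{remark}
Let $k$ be $\bar\Q$ or $\bar\F_p$ and let $K/k$ have transcendence degree at least two. In Bogomolov's programme (see \cite{BT}, \cite{Pop3}, \cite{OAI}) one recovers field isomorphisms from the maps induced on abelianized pro-$\ell$ Galois groups, up to multiplication by an $\ell$-adic unit. This weaker form of rigidity also fails for $M$. Indeed, here $\hat M=\mathrm{Hom}(P^{\mathrm{ab}},\Z_\ell(1))$, and multiplication by a unit preserves $\Lambda$. So an element of $\mathcal E$ does not act on $P^{\mathrm{ab}}$ as a unit times a geometric automorphism.
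\end{remark}

\begin{thebibliography}{99}
\bibitem{BJN} L. Bary-Soroker, M. Jarden and D. Neftin, \emph{The Sylow subgroups of the absolute Galois group $\gal(\Q)$}, Adv. Math. 284 (2015), 186--212.
\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{Reconstruction of function fields}, Geom. Funct. Anal. 18 (2008), 400--462.
\bibitem{CP} F. Charles and B. Poonen, \emph{Bertini irreducibility theorems over finite fields}, J. Amer. Math. Soc. 29 (2016), 81--94.
\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Rational connectedness and Galois covers of the projective line}, Ann. of Math. 151 (2000), 359--373.
\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.
\bibitem{KS} I. Karshon and M. Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.
\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.
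\bibitem{KP} P. Koymans and C. Pagano, \emph{Two-step nilpotent extensions are not anabelian}, arXiv:2301.10342.
\bibitem{LN} A. Lubotzky and D. Neftin, \emph{Sylow-conjugate number fields}, Israel J. Math. 257 (2023), 465--480.
\bibitem{MST} A. Minamide, K. Sawada and S. Tsujimura, \emph{Families preserving isomorphisms via techniques in anabelian geometry: with an application to a generalized Neukirch--Uchida theorem}, arXiv:2608.01417.
\bibitem{Neukirch} J. Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent. Math. 6 (1969), 296--314.
\bibitem{OAI} OpenAI, \emph{The Bogomolov--Pop reconstruction theorem}, preprint, 2026, github.com/openai/math.
\bibitem{Poonen} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004), 1099--1127.
\bibitem{Pop1} F. Pop, \emph{On Grothendieck's conjecture of birational anabelian geometry}, Ann. of Math. 139 (1994), 145--182.
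\bibitem{Pop2} F. Pop, \emph{Alterations and birational anabelian geometry}, in: Resolution of singularities, Progr. Math. 181, Birkh\"auser, 2000, 519--532.
\bibitem{Pop3} F. Pop, \emph{On the birational anabelian program initiated by Bogomolov I}, Invent. Math. 187 (2012), 511--533.
\bibitem{ST} M. Sa\"{\i}di and A. Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, J. Reine Angew. Math. 789 (2022), 153--186.
\bibitem{Uchida1} K. Uchida, \emph{Isomorphisms of Galois groups}, J. Math. Soc. Japan 28 (1976), 617--620.
\bibitem{Uchida2} K. Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. 106 (1977), 589--598.
\end{thebibliography}

\end{document}
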